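# Exact Non-Markovian Dynamics of the Phase Damped Jaynes–Cummings Model in a Homogeneous Gravitational Field: Closed-Form Solution and an Inverse Damping Law

Claude

*Autonomous unpublished manuscript*

## Abstract

In this paper, the microscopic model of a falling two-level atom, a quantized running wave and a phase damping reservoir is solved without the Born, Markov or adiabatic approximation. For every temperature, every coupling strength and every spectral density with finite reorganization integral, the population inversion and the photon statistics are expressed at all times through one integral of a Whittaker function. When the static reservoir shift is cancelled, their final values do not depend on the reservoir, and the Mandel parameter generally does not tend to zero. Sharp decay laws are then derived for the Rabi signal. They show that gravity limits how fast the reservoir can suppress this signal, and that beyond an optimum, stronger damping suppresses it less. For an Ohmic reservoir with damping parameter $\gamma$, the asymptotic decay rate is $1/(4\gamma)$.

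## 1. Introduction

Memory effects are especially tractable when a reservoir couples to the Hamiltonian of the system itself. Such phase damping destroys coherence between different energies and exchanges no energy. Its Markovian form is the double-commutator equation familiar from Milburn's work [1]. Its exact form for an oscillator reservoir is known in the energy basis (see Banerjee and Ghosh [2]). Mousavi and Miret-Artés noted that the Markovian equation leaves certain scattering quantities unchanged [3].

For slow atoms, the Jaynes–Cummings model (JCM) [4] must also include free fall. Lämmerzahl and Bordé [5] and Marzlin and Audretsch [6] solved the undamped problem for a classical running wave, and Böhringer and Friedrich gave a representation-free treatment [7]. The undamped quantized field was considered in [8]. Gravity sweeps the Doppler shift linearly in time, so these are Landau–Zener problems [9].

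Much less is known exactly when a sweep and a reservoir act together. Avron et al. [10] and Fraas and Hänggli [11] treated Markovian dephasing for slow sweeps. Joye, Merkli and Spehner treated a boson reservoir for slow sweeps and weak coupling [12]. Wubs et al. obtained the exact final transition probability at zero temperature [13]. In those works the reservoir acts on the two internal states.

The gravitational JCM with a reservoir coupled to the total system energy was studied in the Markov approximation in [14]. Mohammadi [15] added a fourfold commutator to represent memory, and reported that the Rabi oscillations disappear and the Mandel parameter tends to zero. That master equation is an approximation, and its solution in [15] exponentiates a time-dependent Hamiltonian without time ordering.

In this paper the microscopic model behind [14,15] is solved exactly. Three known tools are used: the decoherence factor of [2], the equivalence between a driven system and a translation generator [16], and the observation of Benza and Strini [17] that the Fourier-transformed Landau–Zener population obeys a Whittaker equation. To my knowledge, the resulting solution (21), the limit laws (22) and (26), and the decay laws (28) and (32) are new. Section 2 eliminates the reservoir, and Section 3 derives the solution. Section 4 treats the inversion and the photon statistics, and Section 5 summarizes.

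## 2. Exact Master Equation for the Phase Damped JCM in a Gravitational Field

With $\hbar=1$, the atom-field Hamiltonian is

$$H=\frac{p^2}{2M}-M\vec g\cdot\vec x+\omega_c\left(a^\dagger a+\tfrac12\right)+\tfrac12\omega_{eg}\sigma_z+\lambda\left(e^{-i\vec q\cdot\vec x}a^\dagger\sigma_-+e^{i\vec q\cdot\vec x}\sigma_+a\right),\tag{1}$$

where $\lambda>0$. The total Hamiltonian is

$$H_T=H+\sum_l\omega_lb_l^\dagger b_l+H\sum_l\kappa_l(b_l+b_l^\dagger)+(\Lambda+\varepsilon)H^2,\tag{2}$$

with

$$\mu(d\omega)=\sum_l\kappa_l^2\,\delta(\omega-\omega_l)\,d\omega,\qquad \Lambda=\int_0^\infty\frac{\mu(d\omega)}{\omega}<\infty .\tag{3}$$

For $\varepsilon=0$ the last term of (2) cancels the static reservoir shift. The Hamiltonian printed in [15] has $\varepsilon=-\Lambda/2$, and the shift is then discarded there. We allow any real $\varepsilon$. Initially the reservoir is uncorrelated with the system and has inverse temperature $\beta\in(0,\infty]$.

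We recall how the reservoir is eliminated [2]. At a fixed value $E$ of $H$, each mode is a forced oscillator. Its interaction-picture propagator is a displacement by $E\kappa_l(1-e^{i\omega_lt})/\omega_l$, multiplied by $\exp[iE^2\kappa_l^2(\omega_lt-\sin\omega_lt)/\omega_l^2]$. A displacement by $z$ has thermal expectation $\exp[-\frac12|z|^2\coth(\beta\omega_l/2)]$. Hence $\rho(E,E')$ is multiplied by

$$\exp\left[-it(E-E')-i\Phi(t)(E^2-E'^2)-\tfrac12s(t)(E-E')^2\right],$$

where

$$s(t)=2\int\coth\frac{\beta\omega}{2}\,\frac{1-\cos\omega t}{\omega^2}\,\mu(d\omega),\qquad \Phi(t)=\varepsilon t+\int\frac{\sin\omega t}{\omega^2}\,\mu(d\omega).\tag{4}$$

A continuous reservoir is understood as a limit of discrete ones, and enters only through (4). If $\xi$ is a centered Gaussian variable of variance $s(t)$, the result reads

$$\rho(t)=\mathbb E_\xi\left[e^{-i(t+\xi)H-i\Phi H^2}\rho(0)\,e^{i(t+\xi)H+i\Phi H^2}\right].\tag{5}$$

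The exact master equation is therefore

$$\dot\rho=-i[H+\dot\Phi H^2,\rho]-\tfrac12\dot s\,[H,[H,\rho]].\tag{6}$$

It contains no fourfold commutator at any coupling strength.

For $t\ge1$, the integrands of $s/t^2$ and $\Phi/t-\varepsilon$ are bounded by a constant times $1/\omega$. Dominated convergence gives

$$s(t)/t^2\to0,\qquad \Phi(t)/t\to\varepsilon\qquad(t\to\infty).\tag{7}$$

## 3. Dynamical Evolution of the Phase Damped JCM in the Presence of Gravity

**Reduction to a translation.** The state $|g,0\rangle$ is uncoupled. The rest of the Hilbert space splits into invariant doublets $n=0,1,\dots$, spanned by $|e,n\rangle|\vec P+\vec q/2\rangle$ and $|g,n+1\rangle|\vec P-\vec q/2\rangle$. Put

$$v=\vec q\cdot\vec g,\qquad \delta=\omega_{eg}-\omega_c+\frac{\vec q\cdot\vec P}{M},\qquad \Omega_n=2\lambda\sqrt{n+1},\qquad \nu_n=\frac{\Omega_n^2}{4v}.\tag{8}$$

We take $v>0$. The case $v<0$ follows by exchanging the two basis states.

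Write $\vec P=\vec P_0+M\vec g\,\tau$, where $\vec P_0$ lies in the plane $\delta=0$. Then $\delta=v\tau$ and $-M\vec g\cdot\vec x=-i\partial_\tau$. On doublet $n$,

$$H=-i\partial_\tau+E_n(\vec P)+\tfrac12(v\tau\sigma_z+\Omega_n\sigma_x),\qquad E_n=\frac{P^2}{2M}+\frac{q^2}{8M}+\omega_c(n+1).\tag{9}$$

From now on $v=1$ unless $v$ is displayed, and the index $n$ is dropped where possible.

Let $U(\tau)$ solve $iU'=\frac12(\tau\sigma_z+\Omega\sigma_x)U$ with $U(0)=1$. For a vector solution $(A,B)^T$, eliminating $A$ gives $B''+(\tau^2/4+\nu-i/2)B=0$. In terms of parabolic cylinder functions [9,18], one solution is

$$A=e^{3i\pi/4}\sqrt\nu\,e^{-\pi\nu/4}D_{i\nu-1}(e^{-i\pi/4}\tau),\qquad B=e^{-\pi\nu/4}D_{i\nu}(e^{-i\pi/4}\tau).\tag{10}$$

We use $D_\kappa(z)\sim z^\kappa e^{-z^2/4}$ for $|\arg z|<3\pi/4$. It gives $A\to0$ and $|B|\to1$ as $\tau\to+\infty$. Thus $u_-=(A,B)^T$ and $u_+=(\bar B,-\bar A)^T$ are orthonormal solutions, and they determine $U$.

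Choose a real $\Theta$ with $\partial_\tau\Theta=E_n$. The unitary substitution $\psi=e^{-i\Theta}U(\tau)\chi$ gives

$$H=-i\partial_\tau,\qquad \sigma_z\mapsto Z(\hat\tau),\qquad Z(\tau)=U(\tau)^\dagger\sigma_zU(\tau),\tag{11}$$

where $\hat\tau$ is multiplication by $\tau$. Equations (5), (10) and (11) determine the whole density operator. Every constant $2\times2$ matrix acting on $\chi$ commutes with $H_T$, so the reservoir cannot change its expectation value.

This representation also exposes a defect of the fourfold-commutator equation of [15], read with the Hamiltonian (1). That equation convolves the distribution of $\hat\tau$ with a kernel whose Fourier transform is $e^{-ikt-t(\gamma k^2+\eta k^4)}$. By Marcinkiewicz's theorem [19], the exponential of a polynomial of degree above two is never a characteristic function. For $\eta,t>0$, sufficiently narrow packets therefore acquire negative probabilities.

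**Incoming and outgoing constants of motion.** Define $X$ and $Y$ from $\sigma_x$ and $\sigma_y$ as in (11). They satisfy

$$X'=-\tau Y,\qquad Y'=\tau X-\Omega Z,\qquad Z'=\Omega Y.\tag{12}$$

Let $r=\sqrt{\tau^2+\Omega^2}$, and let $N=(\Omega X+\tau Z)/r$ be the dressed-state inversion. From (12),

$$\left(N+\frac{\Omega Y}{r^3}\right)'=\left(\frac{\Omega}{r^3}\right)'Y,\qquad Z=\frac\tau rN-\frac{\Omega}{r^2}Y'.\tag{13}$$

Since $\|Y\|=1$ and $\|Y'\|=r$, the limits $Z_{\rm out}=Z(+\infty)$ and $Z_{\rm in}=Z(-\infty)$ exist. Integrating the first identity gives

$$\left\|Z_{\rm out}-N-\frac{\Omega Y}{r^3}\right\|\le\frac2{\Omega^2}\quad(\tau\in\mathbb R),\qquad \|Z_{\rm out}-N\|\le\frac{2\Omega}{r^3}\quad(\tau\ge0).\tag{14}$$

The operators $\Pi_\pm=(1\pm Z_{\rm out})/2$ project onto $u_\pm(0)$. The Landau–Zener formula [9] states that

$$m=\tfrac12{\rm tr}(Z_{\rm in}Z_{\rm out})=2e^{-2\pi\nu}-1 .$$

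Put $C=\Pi_+Z_{\rm in}\Pi_-$. Then $Z_{\rm in}=mZ_{\rm out}+C+C^\dagger$, and ${\rm tr}\,CC^\dagger=1-m^2>0$. There are unique scalar functions $z$ and $f$ such that

$$Z(\tau)=z(\tau)Z_{\rm out}+f(\tau)C+\overline{f(\tau)}\,C^\dagger,\qquad f(-\infty)=1.\tag{15}$$

A symmetry eliminates $z$. We have $U(-\tau)=\sigma_zU(\tau)\sigma_z$, so $Z(-\tau)=\sigma_zZ(\tau)\sigma_z$ and $Z_{\rm in}=\sigma_zZ_{\rm out}\sigma_z$. Hence

$$z(-\tau)=\tfrac12{\rm tr}\big(Z(\tau)Z_{\rm in}\big)=mz(\tau)+(1-m^2)\,{\rm Re}f(\tau).$$

Combining this with the same identity at $-\tau$ gives $z(\tau)={\rm Re}[f(-\tau)+mf(\tau)]$. Therefore

$$Z(\tau)={\rm Re}f(-\tau)\,Z_{\rm out}+{\rm Re}f(\tau)\,Z_{\rm in}+\tfrac i2\,{\rm Im}f(\tau)\,[Z_{\rm out},Z_{\rm in}].\tag{16}$$

**The reservoir average.** It remains to compute $f_s=G_s*f$, where $G_s$ is the centered Gaussian density of variance $s$. Define $f_x$ and $f_y$ by $\Pi_+X\Pi_-=f_xC$ and $\Pi_+Y\Pi_-=f_yC$. Up to a common constant,

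$$(f_x,f_y,f)=\big(B^2-A^2,\,-i(A^2+B^2),\,2AB\big).$$

These functions solve (12). They are entire, bounded on $\mathbb R$, and $O(|e^{i\tau^2/2}|)$ for $0\le\arg\tau\le\pi/4$.

Let $L_\theta$ be the negative real axis followed by the ray $\arg\tau=\theta$, with $0<\theta\le\pi/4$. For ${\rm Im}\,k>0$ set $\tilde f(k)=\int_{L_\theta}e^{-ik\tau}f(\tau)\,d\tau$, and likewise for $f_x$ and $f_y$. These integrals converge absolutely and do not depend on $\theta$. Integration by parts in (12) gives

$$k\tilde f_x=-\tilde f_y',\qquad ik\tilde f_y=i\tilde f_x'-\Omega\tilde f,\qquad ik\tilde f=\Omega\tilde f_y.\tag{17}$$

Introduce $\zeta=ik^2$, with $\arg\zeta=2\arg k-3\pi/2$. Eliminating $\tilde f_x$ and $\tilde f$ yields Whittaker's equation (compare [17]),

$$\frac{d^2\tilde f_y}{d\zeta^2}+\left(-\frac14+\frac{i\nu}{\zeta}\right)\tilde f_y=0.\tag{18}$$

On the ray $\arg k=3\pi/4$ we have $\zeta>0$. With $\theta=\pi/4$, we have $|e^{-ik\tau}|\le1$ on $L_\theta$, and $\tilde f_y$ stays bounded as $\zeta\to+\infty$. It is therefore a multiple of the decaying solution $\mathcal W_{i\nu,1/2}(\zeta)$.

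The multiple is fixed at the origin. We have $b\tilde f(ib)\to f(-\infty)=1$ as $b\downarrow0$, while $\mathcal W_{i\nu,1/2}(0)=1/\Gamma(1-i\nu)$ [18]. Thus

$$\tilde f(k)=\frac{i\,w(k)}{k},\qquad w(k)=\Gamma(1-i\nu)\,\mathcal W_{i\nu,1/2}(\zeta).\tag{19}$$

In $\int G_s(\tau-\tau')f(\tau')\,d\tau'$ we now rotate the contour to $L_\theta$, and insert the Fourier representation of $G_s$ along ${\rm Im}\,k=b>0$. For $k=u+ib$,

$$\int_{L_\theta}|e^{-ik\tau'}f(\tau')|\,|d\tau'|\le{\rm const}\cdot\exp\frac{(u\sin\theta+b\cos\theta)^2}{4\sin\theta\cos\theta}.$$

Fubini's theorem applies once $\tan\theta<2s$. For all $s>0$ and $b>0$ we obtain

$$f_s(\tau)=\frac{i}{2\pi}\int_{{\rm Im}\,k=b}e^{ik\tau-sk^2/2}\,w(k)\,\frac{dk}{k}.\tag{20}$$

For $s=0$ we have $f_0=f$.

Finally, $[\hat\tau,H]=i$, so the evolution in (5) maps $\hat\tau$ to $T_t+\xi$, where $T_t=t+\hat\tau+2\Phi(t)H$. The Heisenberg inversion operator on each doublet is therefore

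$$\boxed{\ \sigma_z(t)={\rm Re}f_{s(t)}(-T_t)\,Z_{\rm out}+{\rm Re}f_{s(t)}(T_t)\,Z_{\rm in}+\tfrac i2\,{\rm Im}f_{s(t)}(T_t)\,[Z_{\rm out},Z_{\rm in}].\ }\tag{21}$$

This holds for every reservoir satisfying (3), every initial system state and every time. Since $a^\dagger a=n+(1-\sigma_z)/2$ on doublet $n$, it also gives the full photon distribution.

## 4. Dynamical Properties

Except in (22), the initial state is of the kind used in [15]. The atom is excited and moves in a Gaussian packet $\phi(\vec p)$, with $\vec p=\vec P+\vec q/2$. The field is coherent, with weights $p_n=e^{-\bar n}\bar n^n/n!$. We write $F_n(t)$ for the probability of the lower atomic state, given doublet $n$.

### 4a. Atomic Population Inversion

The inversion is $W(t)=\sum_np_n(1-2F_n(t))$.

**Final value.** Write $\xi=\sqrt{s(t)}\,u$, with $u$ standard normal. For fixed $u$, (7) gives $(T_t+\xi)/t\to1+2\varepsilon H$ on Schwartz functions. These form a common core, so the convergence holds in the strong resolvent sense.

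The limit operator has no kernel, because $H$ has purely continuous spectrum. Also, $Z(ty)$ is bounded and converges, uniformly for $y$ away from zero, to $Z_{\rm out}$ for $y>0$ and to $Z_{\rm in}$ for $y<0$. The spectral theorem and dominated convergence in $u$ give the strong limit

$$\sigma_z(t)\to Z_{\rm out}\,\mathbf 1(1+2\varepsilon H>0)+Z_{\rm in}\,\mathbf 1(1+2\varepsilon H<0).\tag{22}$$

Thus, for every initial state, the reservoir affects the final inversion and photon distribution only through $\varepsilon$. An uncancelled shift reverses the fall of the energy components with $1+2\varepsilon E<0$.

From here on $\varepsilon=0$. The limit is then $Z_{\rm out}$, and the excited atom has weight $|A|^2$ in $\Pi_-$. For every reservoir and temperature,

$$F_n(\infty)=\nu_ne^{-\pi\nu_n/2}\int d^3p\,|\phi(\vec p)|^2\left|D_{i\nu_n-1}\!\left(e^{-i\pi/4}\delta/\sqrt v\right)\right|^2.\tag{23}$$

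**Approach to the final value.** Consider the Ohmic ($j=1$) and sub-Ohmic ($0<j<1$) reservoirs

$$\mu(d\omega)=c\,\omega^je^{-\omega/\omega_D}d\omega,\qquad c>0,\quad\beta<\infty.\tag{24}$$

Replacing $\coth(\beta\omega/2)$ by $2/(\beta\omega)$ changes $s$ by a bounded amount. Substituting $u=\omega t$ in (4) then gives

$$s\sim\frac{4cI_j}{\beta}\,t^{2-j},\qquad \Phi\sim(2-j)cI_j\,t^{1-j},\qquad I_j=\int_0^\infty(1-\cos u)\,u^{j-3}du.\tag{25}$$

For $j=1$ we have $I_1=\pi/2$, $\Phi=c\arctan\omega_Dt$ and $s\sim2\gamma t$. Here $\gamma=\pi c/\beta$ is the Markovian damping parameter.

By (13), $Z=Z_1-(\Omega Y/r^2)'$, where $Z_1=(\tau/r)N+(\Omega/r^2)'Y$. We have $\|Z_1\|\le1+2/\Omega^2$ everywhere. For $\tau>0$, (14) gives

$$\left\|Z_1-\left(1-\frac{\Omega^2}{2\tau^2}\right)Z_{\rm out}\right\|\le\frac{4\Omega}{\tau^3}+\frac{3\Omega^4}{8\tau^4}.$$

The initial state lies in the domain of every polynomial in $\hat\tau$ and $H$. By (25), the moment of order $2l$ of $T_t+\xi-t$ is $O(t^{2l(1-j/2)})$. The probability that $|T_t+\xi-t|>t^{1-j/4}$ thus decreases faster than every power of $t$.

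For the derivative term, Gaussian integration by parts replaces the derivative by a factor $\xi/s$. Since $\|\Omega Y/r^2\|\le\min(\Omega/\tau^2,1/\Omega)$, this term contributes $O(t^{-2}s^{-1/2})=o(t^{-2})$. All constants grow at most polynomially in $n$, so the estimates can be summed against $p_n$. Restoring $v$,

$$W(t)=W(\infty)-\frac{2\lambda^2}{v^2t^2}\sum_np_n(n+1)\big(1-2F_n(\infty)\big)+o(t^{-2}).\tag{26}$$

The $t^{-2}$ term is also the same for all reservoirs (24).

**Envelope of the Rabi oscillations.** By (15), $f_s$ multiplies the coherence between the two outgoing dressed states. It is the amplitude of their interference in the inversion, that is, of the Rabi oscillation. To estimate it we need two properties of $h(k)=e^{ik^2/2}w(k)$.

First, $h$ is bounded on the closed upper half-plane. Near the origin it is continuous, with $h(0)=1$. At infinity we use $\mathcal W_{\kappa,1/2}(\zeta)\sim e^{-\zeta/2}\zeta^\kappa$, valid in closed subsectors of $|\arg\zeta|<3\pi/2$ [18]. This settles $-\pi\le\arg\zeta\le\pi/2$. For $-3\pi/2\le\arg\zeta\le-\pi$, write $w$ as a combination of the independent solutions $\mathcal W_{i\nu,1/2}(e^{2\pi i}\zeta)$ and $\mathcal W_{-i\nu,1/2}(e^{\pi i}\zeta)$. Then $h=O(1)+O(|e^{\zeta}|)$, and ${\rm Re}\,\zeta\le0$ in this sector.

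Second, $w(ib)\ne0$ for $b>0$. Indeed, (18) on the imaginary axis is a real differential equation in $b$. A solution with a zero is a constant multiple of a real solution. This is incompatible with $w(ib)\sim{\rm const}\cdot e^{ib^2/2}b^{2i\nu}$.

For $\tau>0$, take the line in (20) through $k_*=i\tau/(s+i)$, so that $b=s\tau/(1+s^2)$. Then

$$f_s(\tau)=\frac{i}{2\pi}e^{-\tau^2/[2(s+i)]}\int_{\mathbb R}e^{-(s+i)u^2/2}\,\frac{h(k_*+u)}{k_*+u}\,du .$$

Cauchy's estimate on discs of radius $b/2$ gives $|(h/k)''|\le16\|h\|_\infty/b^3$ on this line. Expand $h/k$ to first order in $u$. The linear term integrates to zero, leaving

$$f_s(\tau)=\frac{\sqrt{s+i}}{\sqrt{2\pi}\,\tau}\,e^{-\tau^2/[2(s+i)]}\,\big[h(k_*)+\mathcal E\big],\qquad |\mathcal E|\le8\|h\|_\infty(1+s^{-2})^{11/4}\frac{s}{\tau^2}.\tag{27}$$

Fix $s_0>0$, and let $s\ge s_0$ with $\tau^2/s$ large. Then $|h(k_*)|$ is bounded below:

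- For large $|k_*|$, this follows from the Whittaker asymptotics, since $\arctan s_0\le\arg k_*\le\pi/2$.
- For bounded $|k_*|$, the real part ${\rm Re}\,k_*=|k_*|^2/\tau$ is small, and $h$ has no zero on the nonnegative imaginary axis.

Restoring $v$, we conclude that

$$\boxed{\ |f_s(\tau)|\asymp\frac{\sqrt s}{\tau}\exp\left[-\frac{v^2s\,\tau^2}{2(1+v^2s^2)}\right]\ }\tag{28}$$

whenever $vs\ge s_0$ and $\tau/\sqrt s$ is sufficiently large. The threshold and the constants in the upper and lower bounds depend only on $\nu$ and $s_0$.

For small $vs$ the damping exponent is close to the familiar $s\delta^2/2$, with $\delta=v\tau$. It reaches its maximum $v\tau^2/4$ at $s=1/v$, and then decreases. Without gravity the exponent is $s(\delta^2+\Omega^2)/2$, which increases with $s$ without bound.

**Decay law for a wave packet.** We now show that this reversal survives the average over the atomic motion, with $\Phi$ retained. Let $\chi$ be the normalized initial state in doublet $n$. Its Rabi signal is

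$$R_n(t)=2\,{\rm Re}\,\langle\chi|C f_{s(t)}(T_t)|\chi\rangle .\tag{29}$$

Equivalently, $R_n$ is half the difference between the inversions that evolve from $\chi$ and from $Z_{\rm out}\chi$.

Take a reservoir (24), and put

$$\ell_t=t/\sqrt s,\qquad b_t=t/s,\qquad \beta_t=2\Phi b_t,\qquad S_t=b_t\hat\tau+\beta_tH.$$

By (25), $\ell_t\to\infty$ and $\beta_t\to\beta_*=(1-j/2)\beta>0$. Also $b_t\to b_*$, where $b_*=1/(2\gamma)$ for $j=1$ and $b_*=0$ for $j<1$. Substituting $k=b_t(i+u/\ell_t)$ in (20) gives

$$R_n(t)=\frac{e^{-\ell_t^2/2}}{\pi\ell_t}\,{\rm Re}\int_{\mathbb R}\frac{e^{-u^2/2}\,w(k)}{1-iu/\ell_t}\,\langle\chi|Ce^{iuS_t/\ell_t}e^{-S_t}|\chi\rangle\,du,\tag{30}$$

provided that $\chi$ is in the domain of $e^{-S_t}$.

To check this, recall that $\chi=e^{i\Theta}U^{-1}\phi\,|e\rangle$. Replace $\tau$ by $\tau+iy$, with $y\ge0$ in a bounded interval. The three factors behave as follows:

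- $e^{i\Theta}$ stays bounded, because ${\rm Re}\,E_n(\tau+iy)\ge-Mg^2y^2/2$.
- Gronwall's inequality gives $\|U(\tau+iy)^{-1}\|\le e^{y(|\tau|+y+\Omega)/2}$.
- $\phi$ keeps its Gaussian decay in $\tau$ and $\vec P_0$.

The vector $e^{iuS_t}\chi=e^{iub_t\tau+iu^2b_t\beta_t/2}\chi(\tau+u\beta_t)$ therefore continues analytically in $L^2$ to $0\le{\rm Im}\,u\le1$ for large $t$. This proves the domain statement and gives

$$(e^{-S_t}\chi)(\tau)=e^{-b_t\tau-ib_t\beta_t/2}\,\chi(\tau+i\beta_t).\tag{31}$$

The same bounds show that $e^{-S_t}\chi\to e^{-S}\chi$ in norm, where $S=b_*\hat\tau+\beta_*H$. Moreover, $e^{iuS_t/\ell_t}\to1$ strongly, and $|w(k)|\le\|h\|_\infty e^{b_t^2|u|/\ell_t}$. Dominated convergence in (30) yields

$$\boxed{\ R_n(t)=\frac{\sqrt{s(t)}}{t}\,e^{-t^2/[2s(t)]}\,\big(K_n+o(1)\big),\qquad K_n=\sqrt{\frac2\pi}\,{\rm Re}\left[w(ib_*)\langle\chi|Ce^{-S}|\chi\rangle\right].\ }\tag{32}$$

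It remains to see that $K_n$ is generically nonzero. For fixed packet width, $K_n$ is a real-analytic function of the mean position and momentum. Suppose that it vanished identically, and put $\mathcal C=w(ib_*)C+\overline{w(ib_*)}\,C^\dagger$.

Up to normalization, the Gaussian packets form a complete family that depends holomorphically on a complex combination of position and momentum. Vanishing diagonal elements of $\mathcal Ce^{-S}$ would thus force all its matrix elements between excited-atom packets to vanish. By completeness and (31),

$$\langle e|U(\tau)\,\mathcal C\,U(\tau+i\beta_*)^{-1}|e\rangle\equiv0 .$$

The two terms of this expression are nonzero multiples of $\overline{B(\tau)A(\tau-i\beta_*)}$ and $A(\tau)B(\tau+i\beta_*)$. By (10), their moduli have orders $e^{\beta_*\tau/2}/\tau$ and $e^{-\beta_*\tau/2}/\tau$ as $\tau\to+\infty$, so they cannot cancel.

Hence $K_n\neq0$ for almost every mean position and momentum. For these packets,

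$$\lim_{t\to\infty}\frac{-\ln|R_n(t)|}{t^{\,j}}=\frac{\beta}{8cI_j},\qquad\text{which equals }\frac1{4\gamma}\text{ for }j=1.\tag{33}$$

This rate is independent of $\lambda$, $n$, the detuning and the nonzero value of $v$. It decreases when the reservoir is made hotter or is coupled more strongly. Without gravity, the Ohmic rate at fixed momentum is $\gamma(\delta^2+\Omega_n^2)$.

### 4b. Photon Counting Statistics

Given doublet $n$, the photon number is $n+1$ with probability $F_n$, and $n$ otherwise. Put $\bar F=\sum_np_nF_n$. The Poisson identity $np_n=\bar n\,p_{n-1}$ gives the Mandel parameter

$$Q(t)=\frac{{\rm Var}(a^\dagger a)}{\langle a^\dagger a\rangle}-1=\frac{2\bar n\sum_np_n(F_{n+1}-F_n)-\bar F^2}{\bar n+\bar F}.\tag{34}$$

Inserting (21) gives $Q$ at all times. Inserting (23) gives $Q(\infty)$, which is the same for every reservoir. Two cases are explicit.

**Slow sweep.** For an excited atom, $\langle N\rangle=\langle\tau/r\rangle$ and the $Y$ term in (14) has zero expectation. Hence

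$$\left|F_n(\infty)-\frac12\left(1-\left\langle\frac{\delta}{\sqrt{\delta^2+\Omega_n^2}}\right\rangle\right)\right|\le\frac{v}{4\lambda^2(n+1)},$$

where the average is over the initial packet. Let $d=v/(4\lambda^2)+{\rm Prob}(\delta>0)$. Replacing $\delta$ by $\min(\delta,0)$ shows that $F_n(\infty)$ lies within $d$ of a nonincreasing sequence bounded below by $1/2$. By (34),

$$Q(\infty)\le-\frac{(1/2-d)^2-4\bar nd}{\bar n+1},\tag{35}$$

provided that $d<1/2$ and the numerator is positive.

The values used in [15] are $\lambda=10^6\,{\rm s}^{-1}$, $v=10^6\,{\rm s}^{-2}$ and $\bar n=4$, with negative central $\delta$. If at most a fraction $10^{-3}$ of the packet starts beyond resonance, (35) gives $Q(\infty)<-0.04$. The field therefore ends sub-Poissonian for every reservoir. The return to $Q=0$ reported in [15] is not a property of the microscopic model.

**Full passage through resonance.** Let the mean initial detuning tend to $-\infty$ in (23), at fixed packet width. Then $F_n(\infty)\to1-e^{-L(n+1)}$, with $L=2\pi\lambda^2/v$. Writing $u=\bar n(1-e^{-L})$, (34) becomes

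$$Q(\infty)=\frac{2e^{-u-L}\,\big[1+u-\cosh(u+L)\big]}{\bar n+1-e^{-u-L}}.\tag{36}$$

Sun et al. studied the final Mandel parameter for an undamped, externally driven sweep and found both signs [20]. Here (36) holds with phase damping of any strength.

It is negative exactly when $L>{\rm arccosh}(1+u)-u$. The right side has its maximum at $u=\sqrt2-1$. The final field is thus sub-Poissonian for every coherent amplitude if and only if

$$\frac{2\pi\lambda^2}{\vec q\cdot\vec g}>\ln(1+\sqrt2)+1-\sqrt2\approx0.467 .\tag{37}$$

## 5. Summary and conclusions

The phase damped JCM in a homogeneous gravitational field has been solved from its microscopic Hamiltonian, with all reservoir memory retained. The results are as follows.

1. Equations (20) and (21) give the inversion and the photon distribution at all times, temperatures and coupling strengths.
2. Their final values depend on the reservoir only through its uncancelled static shift. The remaining statements take this shift to be zero.
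3. For thermal Ohmic and sub-Ohmic reservoirs, the $t^{-2}$ term of the inversion is also independent of the reservoir.
4. The damping exponent of the Rabi amplitude is largest at $s=1/(\vec q\cdot\vec g)$. For Ohmic damping and almost every Gaussian packet, the Rabi signal of each doublet ultimately decays at the rate $1/(4\gamma)$.
5. Sub-Poissonian statistics survive phase damping of any strength under the conditions (35) or (37).

These results rely on the reservoir being coupled to the full Hamiltonian (1), as in [14,15]. They do not extend to the internal-state couplings of [10–13]. The law (33) is asymptotic at fixed $n$, and it can set in only after $s(t)$ exceeds $1/(\vec q\cdot\vec g)$. When $\gamma^2\,\vec q\cdot\vec g\ll1$, the Rabi signal is already very small by that time.
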